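\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\title{Slot-specific Priorities with Adaptive Precedence Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Institutions that transfer the capacity of vacant slots are usually assumed to process their slots in an order fixed in advance. We drop this assumption: the next slot may depend in any way on earlier vacancies and on the attributes of the contracts already chosen. We determine exactly which of these procedures guarantee a stable and strategy-proof mechanism for all priorities. They are the procedures with an \emph{exchange property}, which makes no reference to priorities and can be tested in time polynomial in the size of the procedure's decision tree. Under it, the \emph{cumulative offer mechanism} (COM) is stable, group strategy-proof, and respects improvements. The class contains the slot-specific priorities with capacity transfers of \emph{Avataneo and Turhan} (2021), as well as rules that no fixed order with monotone transfers can reproduce. For two-stage procedures we give the property in closed form. In contrast, deciding whether a two-stage procedure guarantees stability alone is coNP-complete.

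\bigskip
\noindent\textbf{JEL classification:} C78, D47

\noindent\textbf{Keywords:} Market design, matching with contracts, reserve systems, precedence orders
\end{abstract}

\section{Introduction}

In the model of \emph{Kominers and S\"onmez} (2016), an institution chooses contracts by going through its slots one at a time, and each slot takes the best remaining contract according to its own priority. The order of the slots matters. Moving a reserved slot ahead of an open slot changes who is admitted, even though the number of slots of each kind stays the same (\emph{Dur et al.}, 2018).

\emph{Avataneo and Turhan} (2021) add capacity transfers to this model, with the reversion of unfilled reserved seats in India as a leading application. In their \emph{slot-specific priorities with capacity transfers} (SSPwCT) rules, a vacant slot may activate a shadow slot placed later in the order. Their main theorem states that the COM remains stable and strategy-proof. Related models allow more general transfers, but there too a vacancy only adds capacity at positions of a fixed order.

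A designer may want more than that. When a reserved seat reverts to the open category, the balance among the remaining categories shifts, and she may wish to respond by processing them in a different order. She may also wish to make the order depend on who has been admitted so far. Which responses are compatible with stability and strategy-proofness?

We answer this question for arbitrary sequential procedures. Slots belong to \emph{categories}, and the slots of a category share a priority order. A procedure is a finite decision tree. At each node it calls a category, observes either a vacancy or the attribute of the contract picked, and decides what to call next. We refer to the resulting choice rules as \emph{slot-specific priorities with adaptive precedence} (SSPwAP).

The answer comes from comparing the runs of a procedure with and without one applicant. Its core is the following \emph{exchange property}: whenever the two runs face the same remaining contracts and call different categories, one of them calls the other's category immediately afterwards. If a procedure has this property, the COM is stable and group strategy-proof for all priorities. If it does not, there is a market with one additional single-slot institution in which no stable and strategy-proof mechanism exists (Theorem~1). For procedures that react only to vacancies, the failure already occurs when all categories use one merit list. Every SSPwCT rule has the exchange property (Proposition~1). So does a three-seat rule that has no representation by a fixed order of divisions with monotone transfers (Proposition~4). The COM respects improvements throughout the class (Theorem~2).

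We then turn to procedures that first fill blocks of slots and afterwards follow a list of slots determined by the vacancies. Here the characterization is explicit: one more vacancy may add one slot and reshuffle two categories in a prescribed way, and it may do nothing else (Theorem~3). Strategy-proofness is what makes such a description possible. If only stability is required, recognizing the admissible procedures is coNP-complete, even when a single vacancy is at issue (Theorem~4).

\subsection*{Related Literature}

Monotone capacity transfers go back to \emph{Westkamp} (2013) and were brought to matching with contracts by \emph{Ayg\"un and Turhan} (2020). The closest work to ours, besides \emph{Avataneo and Turhan} (2021), is that of \emph{Ayg\"un and Turhan} (2023b). Their \emph{generalized sequential} rules combine monotone transfers with a fixed order of divisions whose choice rules need not be responsive. \emph{Hatfield et al.} (2017) also fix the order of divisions, and let allotments depend on the offer set. These papers give sufficient conditions. We let the order vary and obtain a necessary and sufficient one. We do not cover non-responsive divisions within the institution under study, nor the backward transfers of \emph{Ayg\"un and Turhan} (2023a), which undo earlier picks.

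\emph{Hatfield et al.} (2021) characterize stable and strategy-proof matching through conditions on an abstract choice rule along offer processes. For preferences that extend coherently across populations, \emph{Do\u{g}an and Erdil} (2026) reduce these to substitutability and size monotonicity on sets of contracts with distinct agents. Such results say which properties a choice rule must have. Our question is which procedures deliver them for all priorities, and Proposition~3 is the new step. The passage from there to markets is known. It uses the completions of \emph{Hatfield and Kominers} (2019), as \emph{Avataneo and Turhan} do, the group incentive theorem of \emph{Hatfield and Kojima} (2009), and constructions in the style of \emph{Hatfield and Milgrom} (2005) and \emph{Hatfield and Kojima} (2008). We include short proofs of the versions we need. The link between strategy-proofness and respect for improvements, on which Theorem~2 rests, is studied in general by \emph{Hirata et al.} (2023).

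\emph{Do\u{g}an et al.} (2021) observe that inserting one priority order into a list of priority orders can only enlarge the chosen set. The proof of Theorem~3 identifies all changes to a list that, for all priorities, preserve the chosen set and add at most one contract to it. Insertion is not the only one. \emph{Horan and Manjunath} (2022) fix the order of the component rules and characterize how earlier picks may restrict the options of later components. \emph{Aziz et al.} (2015) study the complexity of other questions about picking sequences, in which the rankings are given and the sequence varies.

\section{Matching with Contracts Framework}

A market has finite sets $\mathcal I$ of agents, $\mathcal B$ of branches, and $\mathcal X$ of contracts. Contract $x$ names an agent $\mathbf i(x)$ and a branch $\mathbf b(x)$. For $X\subseteq\mathcal X$, we write $X_i$ and $X_b$ for the contracts in $X$ that name $i$ and $b$. Agent $i$ has a strict preference $P_i$ over $\mathcal X_i\cup\{\emptyset\}$. Branch $b$ has a choice rule $C^b$ with $C^b(X)=C^b(X_b)\subseteq X_b$, which selects at most one contract per agent.

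An \emph{outcome} is a set $Y$ with at most one contract per agent. It is \textbf{stable} if
\begin{enumerate}
\item each contract in $Y$ is acceptable to its agent, and $C^b(Y)=Y_b$ for all $b$; and
\item there are no $b$ and $Y'\neq Y_b$ such that $C^b(Y\cup Y')=Y'$ and each agent named in $Y'$ weakly prefers her contract in $Y'$ to her assignment in $Y$.
\end{enumerate}
A mechanism maps preference profiles to outcomes, and it is stable if its outcomes are. It is \textbf{group strategy-proof} if no nonempty set of agents can misreport so that all of them strictly gain, and \textbf{strategy-proof} if no single agent can.

\subsection{Slot-specific Priorities with Adaptive Precedence (SSPwAP) Choice Rules}

Fix a branch $b$, a finite set $K$ of \emph{categories}, and a finite nonempty set $\Theta$ of \emph{attributes}. In a market, each category $c$ has a strict priority order $\Pi^c$ over $\mathcal X_b\cup\{\emptyset\}$, and each contract $x\in\mathcal X_b$ has an attribute $\theta(x)\in\Theta$. An attribute may record the terms of the contract or characteristics of its agent. Several contracts may have the same attribute, and no link between attributes and priorities is assumed.

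A \textbf{procedure} $T$ is a finite tree, defined recursively. It is either the instruction to stop, written $\bot$, or it consists of
\begin{itemize}
\item a category $c$, its \emph{root}, which is called to fill one slot;
\item a procedure $T^\theta$ for each $\theta\in\Theta$, followed if the slot takes a contract with attribute $\theta$; and
\item a procedure $T^\emptyset$, followed if the slot stays vacant.
\end{itemize}
We require that $T^\emptyset$ never calls $c$. This costs no generality, since a category that has run out of acceptable contracts cannot fill a later slot. The subtrees at the nodes of $T$ are its \emph{subprocedures}, and a \emph{path} leads from the root to a stop. We write $T^{\theta\eta}$ for $(T^\theta)^\eta$. If $|\Theta|=1$, the procedure is \emph{vacancy-driven}.

\subsection*{Description of SSPwAP Choice Rules}

Let $X\subseteq\mathcal X_b$. Put $C_\bot(X)=\emptyset$. If $T$ has root $c$ and no contract in $X$ is acceptable to $c$, put $C_T(X)=C_{T^\emptyset}(X)$. Otherwise let $x$ be the $\Pi^c$-best contract in $X$ and put
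\[
C_T(X)=\{x\}\cup C_{T^{\theta(x)}}\bigl(X\setminus X_{\mathbf i(x)}\bigr).
\]
Branch $b$ \emph{uses} $T$ if $C^b(X)=C_T(X_b)$ for all $X$. A \emph{word} over $K$, such as $cca$, denotes the procedure that calls its letters from left to right, skipping categories that have already had a vacancy. Words give the rules of \emph{Kominers and S\"onmez} (2016).

\subsubsection*{Examples of SSPwAP Choice Rules}

\begin{example}
Take a linearly ordered set of slots, each forming its own category, and partition it into \emph{chains}. Go through the slots in order, and call a slot if and only if no earlier slot of its chain has been filled. The SSPwCT rules are of this form. A transferable original slot and its shadow slot form a chain, and every other original slot is a chain by itself.
\end{example}

\begin{example}
For words $u$ and $v$ that do not contain the category $o$, let $T(u,v)$ call $o$ once and then follow $u$ if the slot is filled and $v$ if it is not. Think of $c$ as the open category and of $a$ and $o$ as reserved categories. In $T(ac,cca)$, a vacant $o$-slot becomes an open slot, and in that event the $a$-slot moves behind both open slots. This procedure will turn out to be admissible.

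The similar procedure $T(aac,ccaa)$ is not. Suppose two applicants are acceptable to both $a$ and $c$, and a third, ranked below them, is acceptable only to $c$. The third is chosen only if someone fills the $o$-slot, so she and that applicant are complements. Admissibility therefore cannot be read off from the numbers of slots transferred.
\end{example}

\begin{example}
Call $c$ up to $m$ times. If $c$ runs out, call $a$ once and stop. Otherwise finish with $ca$ or with $ac$, according to an arbitrary function of the attributes of the $m$ contracts picked. All of these procedures will turn out to be admissible.
\end{example}

\subsection*{The Exchange Property}

We need two pieces of notation. The \emph{pruning} $W|d$ of a procedure $W$ is obtained by skipping every call of $d$ and continuing along its vacancy branch. A \emph{conditioned procedure} $c^\eta\cdot W$ has root $c$ and a single branch $(c^\eta\cdot W)^\eta=W$. It describes a call of $c$ that is already known to pick a contract with attribute $\eta$. For $d\neq c$ we put $(c^\eta\cdot W)|d=c^\eta\cdot(W|d)$. Let $\Theta_U=\{\eta\}$ if $U=c^\eta\cdot W$, and $\Theta_U=\Theta$ if $U$ is an ordinary procedure.

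Now run $T$ with and without a newcomer. The runs agree until the newcomer is picked at the root of some subprocedure $S$. From then on the first run follows some $S^\theta$ and the second follows $S$, on the same remaining contracts. We call $(S^\theta,S)$ a \emph{starting pair}, for each subprocedure $S\neq\bot$ and each $\theta\in\Theta$.

A pair $(U,V)$ in which $U$ has root $a$ and $V$ has root $c$ has the following \emph{successors}. They describe how the two runs can again come to face the same contracts.
\begin{itemize}
\item[(S1)] \emph{A category has run out:} $(U|d,V|d)$, for each $d\in\{a,c\}$ that is not the root of a conditioned member of the pair.
\item[(S2)] \emph{Both runs pick the same contract:} $(U^\theta,V^\theta)$, for each $\theta\in\Theta_U\cap\Theta_V$.
\item[(S3)] \emph{One run picks the other's contract one step later:} if $a\neq c$, then for each $\theta\in\Theta_U$ and $\eta\in\Theta_V$,
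\[
(U^\theta,\;c^\eta\cdot V^{\eta\theta})\ \text{ if $V^\eta$ has root $a$},\qquad
(a^\theta\cdot U^{\theta\eta},\;V^\eta)\ \text{ if $U^\theta$ has root $c$}.
\]
\end{itemize}
A pair containing $\bot$ has no successors. A pair is \emph{linked} if it is a starting pair or is reached from one by repeatedly taking successors.

\begin{defn}
A procedure has the \textbf{exchange property} if every linked pair $(U,V)$ satisfies the following.
\begin{itemize}
\item[(E1)] If $V=\bot$, then $U=\bot$. If $U=\bot$, then no path of $V$ fills more than one slot.
\item[(E2)] If $U$ and $V$ have roots $a\neq c$, then for all $\theta\in\Theta_U$ and $\eta\in\Theta_V$, either $V^\eta$ has root $a$ or $U^\theta$ has root $c$.
\end{itemize}
\end{defn}

\begin{prop}
The exchange property can be tested in time polynomial in the number of nodes of the procedure. Every procedure in Example~1 has it, and hence so does every SSPwCT procedure.
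\end{prop}

\subsection*{Substitutable Completion of SSPwAP Choice Rules}

A rule $C$ is \textbf{substitutable} if $C(X)\setminus\{x\}\subseteq C(X\setminus\{x\})$ for all $x\in X$. It satisfies the \textbf{law of aggregate demand} (LAD) if $|C(X)|\geq|C(X\setminus\{x\})|$ for all $x\in X$. It satisfies \textbf{irrelevance of rejected contracts} (IRC) if $C(X\setminus\{x\})=C(X)$ whenever $x\notin C(X)$. The first two properties together imply the third. Following \emph{Hatfield and Kominers} (2019), $\overline C$ is a \textbf{completion} of $C$ if $\overline C(X)=C(X)$ whenever $\overline C(X)$ contains at most one contract per agent.

Define $\overline C_T$ in the same way as $C_T$, except that picking $x$ removes only $x$ and leaves the other contracts of $\mathbf i(x)$ available.

\begin{prop}
$\overline C_T$ is a completion of $C_T$, and both satisfy IRC.
\end{prop}

\begin{prop}
$\overline C_T$ is substitutable and satisfies LAD for every specification of contracts, attributes and priorities if and only if $T$ has the exchange property.
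\end{prop}

\subsection{Cumulative Offer Mechanism}

In each step of the cumulative offer algorithm, some agent who has no contract on hold offers her best acceptable contract among those she has not yet offered. Each branch holds its choice from all the offers it has received so far. When no agent can move, the contracts on hold form the outcome of the COM.

In the next theorem the procedure is fixed. The agents, contracts, attributes, priorities and other branches vary with the market.

\begin{thm}
Let branch $b$ use the procedure $T$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ has the exchange property.
\item[(ii)] The COM is stable and group strategy-proof in every market in which the rule of each other branch has a completion that is substitutable and satisfies LAD.
\item[(iii)] Some stable and strategy-proof mechanism exists in every market in which there is one other branch, that branch has a single slot, and each agent has one contract with each branch.
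\end{enumerate}
If $T$ is vacancy-driven, the equivalence still holds when (iii) is required only of markets in which the categories of $b$ rank their acceptable agents by one common merit list and no agent is acceptable to more than two of them.
\end{thm}

In particular, the COM is stable and group strategy-proof when every branch uses a procedure with the exchange property. By Proposition~1, this contains Theorem~1 of \emph{Avataneo and Turhan} (2021). The COM is then the only stable and strategy-proof mechanism, because at most one exists when all choice rules satisfy IRC (\emph{Hirata and Kasuya}, 2017).

The admissible procedures also produce choice rules that cannot be obtained by relabeling or duplicating slots in a fixed order with monotone transfers.

\begin{prop}
The procedure $T(ac,cca)$ and the procedures of Example~3 have the exchange property. There are priorities, with four agents, for which the choice rule of $T(ac,cca)$ is not a generalized sequential rule in the sense of Ayg\"un and Turhan (2023b), whatever divisions, division rules and transfers are used. In particular, it is not an SSPwCT rule.
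\end{prop}

\section{Respecting Improvements}

Fix the procedures and the attributes. A priority profile $\overline\Pi$ is an \emph{improvement} over $\Pi$ for agent $i$ if two conditions hold in every category of every branch. First, the two orders agree on the set consisting of $\emptyset$ and the contracts of the other agents. Second, whenever $\Pi$ ranks a contract of $i$ above an element of that set, so does $\overline\Pi$.

\begin{thm}
Suppose that every branch uses a procedure with the exchange property. If $\overline\Pi$ is an improvement over $\Pi$ for $i$, then at every preference profile $i$ weakly prefers her COM assignment under $\overline\Pi$ to her COM assignment under $\Pi$.
\end{thm}

\section{Two-stage Procedures}

Institutions often fill their initial slots first and deal with vacancies afterwards. In a \emph{two-stage procedure}, each category $c$ has $n_c\geq0$ first-stage slots. The categories take turns in a fixed order, each processing its first-stage slots consecutively. Let $r=(r_c)_{c\in K}$ count the first-stage slots left vacant. The second stage follows a word $w(r)$ over the categories with $r_c=0$. The function $w$ is arbitrary, and the procedure is vacancy-driven. Example~2 is the case of a single first-stage slot.

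\subsection{Revising the Order}

\begin{defn}
A word $v$ is a \textbf{revision} of a word $u$ if $v=u$, or if there are categories $a,c$ and words $p,s$ such that
\[
u=p\;(\alpha_1\beta_1^{m_1})\cdots(\alpha_k\beta_k^{m_k})\;s,\qquad
v=p\;c\;(\beta_1^{m_1}\alpha_1)\cdots(\beta_k^{m_k}\alpha_k)\;s,
\]
where $k\geq0$, $m_j\geq0$, and $\{\alpha_j,\beta_j\}=\{a,c\}$ for every $j$.
\end{defn}

Thus a slot of category $c$ is inserted. Directly after it comes a stretch of blocks involving only $c$ and one other category, and the first slot of each block moves to the end of that block. We write $\mathbf 1_c$ for the unit vector of category $c$. For a word $w$, the pruning $w|c$ simply erases the letter $c$.

\begin{thm}
A two-stage procedure has the exchange property if and only if $w(r+\mathbf 1_c)$ is a revision of $w(r)|c$ for every vacancy vector $r$ and every category $c$ with $r_c<n_c$.
\end{thm}

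Activating a shadow slot is the case $k=0$. If no category occurs twice in $v$, then every revision with $v\neq u$ is such an insertion, so reordering relies on slots that share a priority order. When slots do share one, the reordering can be extensive. For example, $c(ca)^n$ is a revision of $(ac)^n$, so one vacancy may reverse every pair in an alternating order.

\subsection{Dropping Strategy-proofness}

Say that $T$ \emph{guarantees stability} if a stable outcome exists, at every preference profile, in every market in which one branch uses $T$ and each other branch has a single slot.

\begin{thm}
Given words $u$ and $v$, deciding whether $T(u,v)$ guarantees stability is coNP-complete.
\end{thm}

By Theorems~1 and~3, the same procedure guarantees a stable \emph{and strategy-proof} mechanism exactly when $v$ is a revision of $u$. This can be checked in time polynomial in the lengths of the words: try every $p$, $a$ and $c$, and find the blocks by dynamic programming. Unless $\mathrm P=\mathrm{NP}$, there is no comparable test for stability alone.

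\section{Conclusions}

Stability and strategy-proofness do not require a fixed precedence order. The order may respond to vacancies and to the attributes of those already admitted, and the exchange property says exactly how. Our characterization concerns procedures that must work for all priorities. Known restrictions on eligibility, such as disjoint reserved groups, may permit further procedures. We leave these open, along with procedures that revisit earlier picks.

\section*{Appendices}

\paragraph{Proof of Proposition 1.}
Let $T$ have $N$ nodes, and discard the categories it never calls. We claim that each linked pair has the form $(A|D,B|D)$, with at most one member preceded by a conditioned call. Here $A$ and $B$ are nodes of $T$, and $|D$ denotes pruning by all categories that have had a vacancy on the way to $A$ or to $B$. Starting pairs have this form. The steps (S2) and (S3) move down the tree, and cross only vacancy branches of categories already in $D$. The step (S1) crosses a vacancy branch of $d$ and adds $d$ to $D$. This proves the claim. Hence there are at most $N^2(1+2|K||\Theta|)$ linked pairs, and a graph search finds and checks them in polynomial time.

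Next let $W$ be as in Example~1, with $\Theta=\{\theta\}$. Then $W^\theta$ is obtained by deleting the chain of the root, and $W|d$ by deleting the slot $d$. Consider the pairs $(U,V)$ in which $U$ is such a procedure and either $V$ is $U$ with one additional, possibly empty, chain, or $V=c^\theta\cdot U$ for a slot $c$ not in $U$. This family contains the starting pairs and satisfies (E1). It is closed under (S1), and under (S2) when the roots agree. If the roots are $a\neq c$, then $c$ is not a slot of $U$ and $V^\theta=U$. So (E2) holds, and the successors under (S2) and (S3) are $(U^\theta,U)$ and $(U^\theta,c^\theta\cdot U^\theta)$. Both belong to the family. \qed

\paragraph{Proof of Proposition 2.}
Suppose $\overline C_T(X)$ has at most one contract per agent. Then each of its picks belongs to an agent not picked before, so by induction on the calls $C_T$ makes the same picks and has the same vacancies. Under either rule, deleting a contract that is never picked changes the result of no call. This gives IRC. \qed

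\paragraph{Pools.}
A \emph{pool} $Z$ is a finite set of \emph{items} with attributes, together with a \emph{list} for each category, which ranks some of the items. We write $Z-x$ for the pool with $x$ deleted. An item is \emph{private} if it is on exactly one list. Let $W[Z]$ be the set picked by $W$ when each call removes the first remaining item on the list of the category called. Listing the acceptable contracts turns an offer set $X$ into a pool, and $\overline C_T(X)=T[X]$. Note that $(W|d)[Z]$ is what $W$ picks after the list of $d$ is emptied.

Call $W$ \emph{regular} if, for all pools $Z$ and all $x\in Z$,
\begin{equation}\label{eq:reg}
W[Z]\setminus\{x\}\subseteq W[Z-x]\qquad\text{and}\qquad|W[Z]|\geq|W[Z-x]|.
\end{equation}
Proposition~3 asserts that regularity is equivalent to the exchange property.

An ordinary procedure \emph{applies} to every pool. The conditioned procedure $c^\eta\cdot W$ applies to $Z$ if the list of $c$ begins with an item of attribute $\eta$. We write $U\preceq V$ if
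\[
U[Z]\subseteq V[Z]\qquad\text{and}\qquad|V[Z]|\leq|U[Z]|+1
\]
for every pool $Z$ to which both apply.

\begin{lem}\label{lem:reg}
\emph{(a)} Subprocedures and prunings of a regular procedure are regular.

\emph{(b)} $T$ is regular if and only if $S^\theta\preceq S$ for every starting pair.

\emph{(c)} If $\Theta=\{\theta\}$, then $T$ is regular if and only if $S^\theta|c\preceq S^\emptyset$ for every subprocedure $S\neq\bot$, where $c$ is the root of $S$.
\end{lem}

\begin{proof}
Let $S$ be regular with root $c$. Given $Z$, form $Z^+$ by placing a new private item $x$ of attribute $\theta$ at the head of the list of $c$. Then $S[Z^+]=\{x\}\cup S^\theta[Z]$. Applying \eqref{eq:reg} to $Z^+$ and the items of $Z$ shows that $S^\theta$ is regular. Applying it to $Z^+$ and $x$ shows that $S^\theta\preceq S$. By emptying a list, we see that every $S|d$ is regular, including $S^\emptyset=S|c$, and that $S^\theta|c\preceq S^\emptyset$. This proves (a) and the necessity in (b) and (c).

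For sufficiency we use induction on the tree, so we may assume that $T$ has root $c$ and regular branches. Let $x\in Z$. If $x$ does not head the list of $c$, the first call has the same result in $Z$ and $Z-x$, and \eqref{eq:reg} follows from the regularity of the branch taken. Otherwise $T[Z]=\{x\}\cup T^\theta[Z-x]$, where $\theta$ is the attribute of $x$. In (b), we then obtain \eqref{eq:reg} from $T^\theta\preceq T$. In (c), we obtain it from $T^\theta|c\preceq T^\emptyset$ if the list of $c$ is empty in $Z-x$. If that list is headed by $y$, then $T[Z-x]=\{y\}\cup T^\theta[Z-x-y]$, and we use the regularity of $T^\theta$.
\end{proof}

\begin{lem}\label{lem:succ}
\emph{(a)} If $T$ has the exchange property, then $U\preceq V$ for every linked pair $(U,V)$.

\emph{(b)} If $U\preceq V$, then $U'\preceq V'$ for every successor $(U',V')$ of $(U,V)$.
\end{lem}

\begin{proof}
Let $U$ and $V$ have roots $a$ and $c$, and let both apply to $Z$. If some $d\in\{a,c\}$ has an empty list, then $d$ is not the root of a conditioned member, and
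\begin{equation}\label{eq:s1}
U[Z]=(U|d)[Z],\qquad V[Z]=(V|d)[Z].
\end{equation}
Otherwise let $x$ and $y$ head the lists of $a$ and $c$, with attributes $\theta$ and $\eta$. If $x=y$, then
\begin{equation}\label{eq:s2}
U[Z]=\{x\}\cup U^\theta[Z-x],\qquad V[Z]=\{x\}\cup V^\theta[Z-x].
\end{equation}
If $x\neq y$, then $a\neq c$. If moreover $V^\eta$ has root $a$, then $V$ picks $y$ and then $x$, so
\begin{equation}\label{eq:s3}
U[Z]=\{x\}\cup U^\theta[Z-x],\qquad V[Z]=\{x\}\cup(c^\eta\cdot V^{\eta\theta})[Z-x].
\end{equation}
Likewise, if $x\neq y$ and $U^\theta$ has root $c$, then
\begin{equation}\label{eq:s4}
U[Z]=\{y\}\cup(a^\theta\cdot U^{\theta\eta})[Z-y],\qquad V[Z]=\{y\}\cup V^\eta[Z-y].
\end{equation}

For (a), use induction on the total number of calls in the trees $U$ and $V$. If one of them is $\bot$, use (E1). Otherwise (E2) ensures that every pool to which both apply falls under one of \eqref{eq:s1}--\eqref{eq:s4}. This reduces the claim to a successor, which has fewer calls.

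For (b), take a pool to which both members of the successor apply, and modify it as follows. For (S1), empty the list of $d$. For (S2), place a new item of attribute $\theta$ at the head of the lists of $a$ and $c$. For the first pair in (S3), place a new private item of attribute $\theta$ at the head of the list of $a$. For the second, place a new private item of attribute $\eta$ at the head of the list of $c$. In each case $U$ and $V$ apply to the modified pool, and the corresponding identity gives the claim.
\end{proof}

The next lemma shows that, in the absence of vacancies, attributes can affect the order of the slots but not their number.

\begin{lem}\label{lem:count}
If $W$ is regular, then all paths of $W$ without vacancies call each category $t$ the same number $\kappa_t(W)$ of times.
\end{lem}

\begin{proof}
Let $N$ exceed the length of every path. Consider pools in which all items are private and every list has at least $N$ items. The run of $W$ on such a pool has no vacancy and depends only on the first $N$ attributes of each list. Every path without vacancies arises in this way.

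Place a new private item at the head of the list of $c$. By \eqref{eq:reg}, the number of picks by each $t\neq c$ does not rise, and the total number of picks does not fall. With $N$ such insertions we can make the first $N$ attributes of this list arbitrary. With $N$ more we can restore the original attributes, and hence the original counts. So the counts for $t\neq c$ and the total are constant along the way, and therefore so is the count for $c$. Changing the lists one at a time proves the lemma.
\end{proof}

For regular $W$, we also call $c^\eta\cdot W$ regular and put $\kappa(c^\eta\cdot W)=\mathbf 1_c+\kappa(W)$.

\begin{lem}\label{lem:exch}
Let $U$ and $V$ be regular, at most one of them conditioned, with $U\preceq V$. Then $\delta=\kappa(V)-\kappa(U)$ is zero or a unit vector, and $(U,V)$ satisfies (E1) and (E2).
\end{lem}

\begin{proof}
Let $Z_0$ be a pool to which both apply, in which all items are private and the lists are so long that no vacancy can occur. Counting the items picked from each list gives $\delta\geq0$ and $\sum_t\delta_t\leq1$.

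No category is called after its vacancy, so every path of a procedure is followed on the pool that consists of one suitable private item for each slot the path fills. If $V=\bot\neq U$, this gives a pool with $U[Z]\not\subseteq V[Z]$. If $U=\bot$ and a path of $V$ fills two slots, it gives a pool with $|V[Z]|\geq|U[Z]|+2$. Hence (E1) holds.

Suppose (E2) fails for the roots $a\neq c$ and the attributes $\theta,\eta$. Since $\kappa_a(V)\geq\kappa_a(U)\geq1$, we have $V^\eta\neq\bot$. Its root is some $d\neq a$. A path of $V$ without vacancies that begins with $\eta$ calls $c$, then $d$, and later $a$. So $\sum_t\kappa_t(V)\geq3$ and $\sum_t\kappa_t(U)\geq2$. Hence $U^\theta\neq\bot$, and its root is some $e\neq c$. Let $x$ and $y$ be new items with attributes $\theta$ and $\eta$. We add them to $Z_0$ in two ways.

\emph{First pool.} Place $x$ at the head of the lists of $a$ and $d$, and then $y$ at the head of the list of $c$ alone. In $U$, category $a$ picks $x$. In $V$, category $c$ picks $y$ and then $d$ picks $x$. Since $d\neq a$, the procedure $U$ picks $\kappa_d(U)$ private items of $d$, while $V$ picks $\kappa_d(V)-1$ of them. Thus $\delta_d\geq1$, that is, $\delta=\mathbf 1_d$.

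\emph{Second pool.} We put $x$ on the lists of $a$ and $d$, and $y$ on the lists of $c$ and $e$, ahead of all other items. If $e\neq a$, rank $y$ above $x$ wherever both appear. If $e=a$ and $d\neq c$, rank $x$ above $y$ wherever both appear. If $e=a$ and $d=c$, let the list of $a$ begin with $x,y$ and that of $c$ with $y,x$. In every case $U$ begins by picking $x$ and $y$ through $a$ and $e$, and $V$ begins by picking $y$ and $x$ through $c$ and $d$. Since $c\notin\{a,e\}$, counting the private items of $c$ gives $\delta_c\geq1$ if $d\neq c$, and $\delta_c\geq2$ if $d=c$. Both contradict $\delta=\mathbf 1_d$.
\end{proof}

\paragraph{Proof of Proposition 3.}
If $T$ has the exchange property, it is regular by Lemmas~\ref{lem:succ}(a) and~\ref{lem:reg}(b). Conversely, let $T$ be regular. By Lemmas~\ref{lem:reg} and~\ref{lem:succ}(b), every linked pair $(U,V)$ has regular members and satisfies $U\preceq V$. At most one member is conditioned. Lemma~\ref{lem:exch} now gives (E1) and (E2). \qed

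\medskip
The next lemma collects known facts (\emph{Hatfield and Kojima}, 2009; \emph{Hatfield and Kominers}, 2019) in the form we use.

\begin{lem}\label{lem:com}
If each branch's rule has a substitutable completion that satisfies IRC, then the COM is stable. If the completions also satisfy LAD, then the COM is group strategy-proof and does not depend on the order of offers.
\end{lem}

\begin{proof}
Let $\overline C(X)$ be the union of the completed choices from $X$, and run the algorithm with $\overline C$. By substitutability a rejected contract stays rejected, so only an agent's latest offer can be on hold. The completed choices therefore equal the original ones at each step, and the two algorithms coincide. Let $A$ be the final set of offers and $Y=\overline C(A)$. For $Y\subseteq X\subseteq A$, IRC gives $\overline C(X)=Y$, and so $C^b(X)=Y_b$ for every $b$. Every contract that its agent weakly prefers to her assignment lies in $A$. Hence $Y$ is stable.

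Now assume LAD. Let $A'$ and $Y'$ come from a second run, with any order of offers. Let $J$ be the set of agents who strictly prefer $Y'$ to $Y$, and suppose that every agent outside $J$ reports truthfully in the second run. Both remaining claims follow if we show that $J=\emptyset$.

Suppose not. In the first run, each $i\in J$ offers her contract in $Y'$ and has it rejected. Let $B$ be the set of offers at the first moment when all these contracts have been rejected. Some $j\in J$ has just been rejected and has nothing on hold. Put $F=\overline C(B\cup A')$. By substitutability,
\[
F\cap A'\subseteq Y'\qquad\text{and}\qquad F\cap B\subseteq\overline C(B).
\]
For $i\notin J$ we have $B_i\subseteq A_i\subseteq A'_i$, so $F_i\subseteq Y'_i$. For $i\in J$, her contract in $Y'$ is rejected from $B$, so $F_i\subseteq\overline C(B)_i$. Thus $|F_i|\leq1=|Y'_i|$ for $i\in J$, and $F_j=\emptyset$. It follows that $|F|<|Y'|=|\overline C(A')|$, contrary to LAD.
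\end{proof}

\paragraph{Proof of Theorem 1.}
Propositions~2 and~3 and Lemma~\ref{lem:com} show that (i) implies (ii). Clearly (ii) implies (iii).

Suppose (i) fails. By Proposition~3, $T$ violates \eqref{eq:reg} at some pool $Z$ and item $x$. Take the items as agents, with the attributes and priorities at $b$ given by $Z$, and add a branch $b'$ with one slot. In a stable outcome, let $Q$ be the set of agents who weakly prefer $b$ to their assignment. Then $b$ is assigned $T[Q]$, since otherwise $T[Q]$ would block, by IRC. Agents not mentioned below list only $b$.

\emph{Case 1: some $y\neq x$ lies in $T[Z]\setminus T[Z-x]$.} Let $x$ list $b',b$, let $y$ list $b,b'$, and let $b'$ rank $y$ above $x$. If $x$ is assigned to $b'$, then $Q=Z-x$, so $y$ is unassigned and blocks with $b'$. Otherwise $Q=Z$, so $y$ is assigned to $b$, and $x$ blocks with the empty branch $b'$. No stable outcome exists.

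\emph{Case 2: $|T[Z]|<|T[Z-x]|$.} By IRC we have $x\in T[Z]$, so there are distinct $y,z\in T[Z-x]\setminus T[Z]$. Let $b'$ rank $y,z,x$ in this order. At the profile $P$, agents $x$ and $z$ list $b',b$, and $y$ lists $b,b'$. In a stable outcome at $P$, agent $x$ is not at $b'$, or $z$ would block. So $Q$ is $Z$ or $Z-z$, and by IRC $b$ is assigned $T[Z]$. Then $y$ is at $b'$ and $z$ is unassigned.

Obtain $P^1$ from $P$ by letting $z$ list only $b$, and $P^2$ from $P^1$ by letting $y$ list only $b$. Consider a stable and strategy-proof mechanism. At $P^2$, agent $x$ is at $b'$, so $Q=Z-x$ and $y$ is at $b$. By strategy-proofness, $y$ is also at $b$ at $P^1$. Then $x$ is at $b'$ at $P^1$, so $Q=Z-x$ and $z$ is at $b$. Thus $z$ gains by misreporting at $P$, a contradiction.

So (iii) fails in both cases. For the last assertion, call a pool \emph{simple} if its lists are restrictions of one ranking and no item is on more than two lists. It suffices to show that a vacancy-driven $T$ satisfying \eqref{eq:reg} on simple pools has the exchange property. Repeat the necessity half of the proof of Proposition~3, with regularity and $\preceq$ restricted to simple pools. That argument uses pools of private items, deletes items, empties lists, and places a new item at the head of at most two lists. All of these respect simplicity. The one exception is the second pool of Lemma~\ref{lem:exch} when $e=a$ and $d=c$. There we let both lists begin with $x,y$. As there is only one attribute, $U$ still picks both items through $a$ and $V$ picks both through $c$, so the count is unchanged. \qed

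\paragraph{Proof of Theorem 2.}
Fix the reports of the other agents, and let $x$ be the assignment of $i$ under $\Pi$. We may assume $x\neq\emptyset$. By strategy-proofness, $i$ also obtains $x$ under $\Pi$ by listing only $x$. By strategy-proofness again, it is enough to show that she obtains $x$ under $\overline\Pi$ by listing only $x$.

Suppose she does not. Replace her contracts by two copies $x$ and $\bar x$ with the branch and attribute of $x$. Relative to $\emptyset$ and the other agents' contracts, each category ranks $x$ as in $\Pi$ and ranks $\bar x$ where $\overline\Pi$ ranks $x$. Since $\overline\Pi$ is an improvement, we can place $\bar x$ above $x$ in every category. Let $i$ list $\bar x,x$, and let her offer $x$ only when nobody else can move. Up to that point the algorithm runs as under $\overline\Pi$, so $\bar x$ is rejected. No call can pick $x$ while $\bar x$ remains available, so $x$ is rejected too and $i$ ends up unassigned. By listing only $x$ she would obtain it. This contradicts strategy-proofness in the new market. \qed

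\begin{lem}\label{lem:words}
Words are regular, and two words satisfy $u\preceq v$ if and only if $v$ is a revision of $u$.
\end{lem}

\begin{proof}
Words ignore attributes, so we take $\Theta=\{\theta\}$. A word $S$ with root $c$ has $S^\theta|c=S^\emptyset$, so words are regular by Lemma~\ref{lem:reg}(c). By Lemma~\ref{lem:reg}(b), $s\preceq ts$ for every word $s$ and letter $t$.

Appending private items to the ends of the lists does not change which of the original items a word picks. So, for words, it suffices to check $\preceq$ on pools with long lists. In particular, we may replace a conditioned word $c^\theta\cdot w$ by $cw$ in any relation $\preceq$ below. We also have $tu\preceq tv$ if and only if $u\preceq v$, by \eqref{eq:s2} and Lemma~\ref{lem:succ}(b). For distinct letters $a$ and $c$, write $u\sim_{ac}v$ if both $u\preceq av$ and $u\preceq cv$.

\emph{Sufficiency.} The cases $v=u$ and $a=c$ follow from the above. For $a\neq c$ we have $s\sim_{ac}s$, so it is enough to show that $u\sim_{ac}v$ implies $\alpha\beta^mu\sim_{ac}\beta^m\alpha v$ when $\{\alpha,\beta\}=\{a,c\}$. The relation $\alpha\beta^mu\preceq\alpha\beta^m\alpha v$ follows from $u\preceq\alpha v$.

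To prove $\alpha\beta^mu\preceq\beta^{m+1}\alpha v$, take a pool with long lists. Let $x$ head the list of $\alpha$, and let $F$ consist of the first $m+1$ items on the list of $\beta$. If $x\in F$, then both $\alpha\beta^m$ and $\beta^{m+1}$ pick exactly $F$, and we apply $u\preceq\alpha v$ to what remains. If $x\notin F$, both words pick $x$ and the first $m$ items of $F$. Their other picks are those of $u$ and of $\beta v$ from the pool without these items, and we apply $u\preceq\beta v$.

\emph{Necessity, step 1: if $\alpha u\preceq\beta v$ and $\alpha\neq\beta$, then $u=\beta^mu'$ and $v=\beta^m\alpha v'$ for some $m\geq0$, with $u'\sim_{\alpha\beta}v'$.}

We use Lemmas~\ref{lem:succ}(b) and~\ref{lem:exch} throughout. By (S2) we have $u\preceq v$, so $\kappa(u)\leq\kappa(v)$. The $\beta$-coordinate of $\kappa(\beta v)-\kappa(\alpha u)$ is therefore positive, and so
\begin{equation}\label{eq:surplus}
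\kappa(\beta v)-\kappa(\alpha u)=\mathbf 1_\beta.
\end{equation}
If $v=\alpha v'$, then (S3) gives $u\preceq\beta v'$, and the claim holds with $m=0$. Otherwise (E2) gives $u=\beta u_1$, and (S3) gives $\alpha u_1\preceq v$. Then $v$ is nonempty and does not begin with $\alpha$. Since $\kappa(v)-\kappa(\alpha u_1)=\mathbf 1_\beta$, equation \eqref{eq:surplus} for this shorter pair shows that $v$ begins with $\beta$. The claim follows by induction on length.

\emph{Step 2: if $u\preceq tv$ for three distinct letters $t$, then $u=v$.}

If $u$ is empty, so is $v$, by (E1). Otherwise write $u=\alpha u_1$, and choose two of the three letters, $\beta$ and $\gamma$, that differ from $\alpha$. By step 1, $v$ begins both with $\beta^m\alpha$ and with $\gamma^{m'}\alpha$. Hence $m=m'=0$ and $v=\alpha v_1$, with $u_1\preceq tv_1$ for $t=\alpha,\beta,\gamma$. Now use induction.

\emph{Step 3: if $u\sim_{ac}v$, then $u=(\alpha_1\beta_1^{m_1})\cdots(\alpha_k\beta_k^{m_k})s$ and $v=(\beta_1^{m_1}\alpha_1)\cdots(\beta_k^{m_k}\alpha_k)s$, with $\{\alpha_j,\beta_j\}=\{a,c\}$.}

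If $u$ is empty, so is $v$. If $u$ begins with $\alpha\in\{a,c\}$, let $\beta$ be the other letter. Step 1, applied to $u\preceq\beta v$, splits off the first block, and we use induction. If $u=tu_1$ with $t\notin\{a,c\}$, apply step 1 to both $u\preceq av$ and $u\preceq cv$. As in step 2, we get $v=tv_1$ with $u_1\preceq t'v_1$ for $t'=a,c,t$. So $u=v$ by step 2.

Finally, let $u\preceq v$ and cancel the longest common prefix $p$. If nothing remains of $u$, then at most one letter remains of $v$, and $v$ is a revision of $u$. Otherwise the remainders begin with distinct letters $a$ and $c$. By step 1, $u=p\,(ac^m)\,u'$ and $v=p\,c\,(c^ma)\,v'$ with $u'\sim_{ac}v'$. Step 3 supplies the remaining blocks.
\end{proof}

\paragraph{Proof of Theorem 3.}
By Proposition~3 and Lemma~\ref{lem:reg}(c), the exchange property holds if and only if $S^\theta|c\preceq S^\emptyset$ for every subprocedure $S$ with root $c$. In the second stage the two sides are equal.

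Let $S$ be a first-stage node at which $j\geq1$ slots of $c$ remain, including the current one. On any pool, $S^\theta|c$ and $S^\emptyset$ make the same picks in the rest of the first stage. They then apply $w(r)|c$ and $w(r+\mathbf 1_c)$, respectively, to the same remaining pool, for some $r$ with $r_c=j-1$. By Lemma~\ref{lem:words}, the stated condition is therefore sufficient.

Conversely, fix $r$, a category $c$ with $r_c<n_c$, and a pool $Z$. Let $S$ be the node at which the categories before $c$ have had the vacancies given by $r$, and $r_c+1$ slots of $c$ remain. Empty the list of each $d$ with $r_d>0$, which neither word calls. For each category $d$ after $c$, place $n_d-r_d$ new private items at the head of its list. The rest of the first stage picks exactly the new items. So $S^\theta|c\preceq S^\emptyset$ yields the required comparison of $w(r)|c$ and $w(r+\mathbf 1_c)$ on $Z$. Hence $w(r)|c\preceq w(r+\mathbf 1_c)$, and Lemma~\ref{lem:words} applies. \qed

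\paragraph{Proof of Proposition 4.}
Each of $cca$ and $cac$ is a revision of each of $ca$ and $ac$. So $T(ac,cca)$ has the exchange property by Theorem~3. For Example~3 we use Lemma~\ref{lem:reg}(b) and Proposition~3. Words are regular, so only a node $S$ among the first $m$ calls needs checking. On any pool, $S^\theta$ and $S$ make the same picks until either $c$ runs out, after which they agree, or $S^\theta$ reaches its final word $ca$ or $ac$. In the latter case $S$ acts on the remaining pool as $cca$ or $cac$. Hence $S^\theta\preceq S$ by Lemma~\ref{lem:words}.

We recall the definition of a generalized sequential rule. Divisions $1,2,\dots$ choose in turn, and all contracts of a chosen agent are removed. Division $j$ has capacity $q_j$ and leaves $r_j$ positions vacant. The capacity $q_1$ is fixed, and $q_j$ is a function of $r_1,\dots,r_{j-1}$. Each division's rule is substitutable and satisfies LAD at each capacity. Raising its capacity by $\Delta$ preserves its chosen contracts and adds at most $\Delta$ to them. Transfers are monotone: if $r'_l\leq r_l$ for all $l<j$, then the corresponding capacities satisfy
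\begin{equation}\label{eq:mono}
q'_j\leq q_j\qquad\text{and}\qquad\sum_{l\leq j}(q_l-q'_l)\leq\sum_{l<j}(r_l-r'_l).
\end{equation}
An SSPwCT rule is of this kind, with one division for each slot.

Let agent $0$ have one contract $0_o$, acceptable only to $o$. Let each agent $i\in\{1,2,3\}$ have contracts $i_a$ and $i_c$, acceptable only to $a$ and only to $c$, respectively. Category $c$ ranks $1_c,2_c,3_c$, and category $a$ ranks $3_a,1_a,2_a$. Write $C(J)$ for the choice of $T(ac,cca)$ from all contracts of the agents in $J$. Then
\begin{gather*}
C(123)=\{1_c,2_c,3_a\},\qquad C(13)=\{1_c,3_c\},\qquad C(23)=\{2_c,3_c\},\\
C(0123)=\{0_o,3_a,1_c\},\qquad C(012)=\{0_o,1_a,2_c\}.
\end{gather*}
Suppose this rule is generalized sequential. If division $k$ chooses a contract, it still does so after we remove another agent who is not chosen before $k$. This follows from IRC for the earlier divisions and substitutability for $k$. Hence, in the run on $123$, agents $1$ and $2$ are chosen strictly before the division $k$ that chooses $3$. In the run on $0123$, agent $3$ is chosen strictly before $1$, and $2$ is not chosen.

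Use primes for the run on $0123$. We claim that, for every $j$, each agent available to division $j$ in the unprimed run is available to it in the primed run, $q'_j\leq q_j$, and $r'_j\leq r_j$. This follows by induction. The capacity inequality comes from \eqref{eq:mono}. A contract rejected from a smaller set at a larger capacity is also rejected from a larger set at a smaller capacity. Finally, neither enlarging the set nor lowering the capacity can increase the number of vacancies.

So $3$ is still available to division $k$ in the primed run, and the divisions before $k$ choose at most agent $0$ in that run. But \eqref{eq:mono} with $j=k$ gives
\[
2=\sum_{l<k}(q_l-r_l)\leq\sum_{l<k}(q'_l-r'_l)\leq1,
\]
a contradiction. \qed

\paragraph{Proof of Theorem 4.}
We first show that $T=T(u,v)$ guarantees stability if and only if
\begin{equation}\label{eq:incl}
u[Z]\subseteq v[Z]\quad\text{for every pool }Z.
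\end{equation}
Let $x\in Z$. Unless $x$ is the only item on the list of $o$, the procedure $T$ acts as the same word on $Z$ and on $Z-x$, and words are regular. If $x$ is the only such item, then $T[Z]=\{x\}\cup u[Z-x]$ and $T[Z-x]=v[Z-x]$. So \eqref{eq:incl} holds exactly when $\overline C_T$ is always substitutable. The claim follows from Lemma~\ref{lem:com} and Case~1 in the proof of Theorem~1.

By IRC, a violation of \eqref{eq:incl} persists when all items picked by neither word are deleted. Hence the problem is in coNP.

For hardness we use \textsc{Set Packing}, which is NP-complete (\emph{Karp}, 1972). Given $S_1,\dots,S_p\subseteq\{1,\dots,n\}$ and $1\leq m\leq p$, it asks whether $m$ of the sets are pairwise disjoint. The categories are $h_0,\dots,h_n$, $g_1,\dots,g_p$ and $z$. Put $\mu_0=3m-1$, $\mu_j=m$ for $0<j<n$, and $\mu_n=1$. Let
\[
u=h_0^{\mu_0}\cdots h_n^{\mu_n}\,g_1\cdots g_p\,z,
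\]
and let $L$ be the length of $u$.

Give each $g_i$ a total of $n+2$ \emph{early calls}. Two of them have level $0$. For each $j\in\{1,\dots,n\}$ there is one more, of level $j$ if $j\in S_i$ and of level $j-1$ otherwise. Let the word $B_j$ consist of all early calls of level $j$, in any order, except that $B_0$ begins with $g_1\cdots g_p$. Let
\[
v=B_0\,h_0^L\;B_1\,h_1^L\cdots B_n\,h_n^L\;z^m\;g_1^L\cdots g_p^L.
\]
For $j\geq1$, the number of early calls of $g_i$ with level at least $j$ is $n-j+1$ if $j\in S_i$, and $n-j$ otherwise. Also $\sum_{l\geq j}\mu_l=m(n-j)+1$ for $j\geq1$, and $\sum_{l\geq0}\mu_l=m(n+2)$. So, for a set $I$ of $m$ indices, the sets $S_i$ with $i\in I$ are pairwise disjoint if and only if
\begin{equation}\label{eq:hall}
\text{for every $j\geq1$, the $g_i$ with $i\in I$ have at most $\textstyle\sum_{l\geq j}\mu_l$ early calls of level $\geq j$.}
\end{equation}

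\emph{A packing gives a violation of \eqref{eq:incl}.} Suppose $I$ satisfies \eqref{eq:hall}. By sorting, we can match the $m(n+2)$ early calls of the $g_i$, $i\in I$, one-to-one with the $h$-calls in $u$, so that a call of level $j$ is matched with a call of some $h_l$ with $l\geq j$. Create an item for each matched pair and put it on the lists of its two categories. Each $g_i$ ranks these items in the order of its early calls. For $i\in I$, add an item $x_i$ to the end of the list of $g_i$ and to the list of $z$. Finally, add a private item $y$ to the end of the list of $z$.

In $u$, the $h$-calls take all the matched items, each $g_i$ with $i\in I$ takes $x_i$, and $z$ takes $y$. In $v$, each early call of such a $g_i$ takes its own item, because it precedes all calls of that item's $h$-category. The $m$ calls of $z$ then take the items $x_i$, and $y$ is never picked.

\emph{A violation gives a packing.} Let $y\in u[Z]\setminus v[Z]$. We use the following observation. Suppose category $t$ picks $x$ in $u$. Then each call of $t$ in $v$ after which $x$ is still available picks an item that $t$ ranks above $x$. Such an item is picked in $u$ before $x$, so there are fewer than $L$ such calls.

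Call an item an \emph{$h_j$-item} if $h_j$ picks it in $u$, and let $x_i$ be the item that $g_i$ picks in $u$, if there is one. By the observation, $v$ picks every $h_j$-item by the end of $h_j^L$, and it picks every $x_i$. So $y$ is the item that $z$ picks in $u$. The $m$ calls of $z$ in $v$ then pick items that $u$ picks before $y$. No $h$-item is available at that point, so these are the items $x_i$ for $i$ in some set $I$ of size $m$.

Define the \emph{children} of an item $x_i$ to be the items picked in $v$ by those early calls of $g_i$ after which $x_i$ is still available. Each child is an $h$-item or an $x_{i'}$ with $i'<i$, and no item has two parents. For $i\in I$, the item $x_i$ has no parent and has $n+2$ children. These items are therefore the roots of $m$ disjoint trees.

If $x_{i'}$ is a child of $x_i$, then $i'<i$, so the first call of $g_{i'}$ in $v$ precedes every call of $g_i$. Hence $x_{i'}$ has a child itself. All leaves are thus $h$-items, and there are at most $m(n+2)$ of those. As the roots already have $m(n+2)$ children, every non-root $x_{i'}$ in the trees has exactly one child. Since $g_{i'}$ has at least two calls in $B_0$, such an $x_{i'}$ is picked in $v$ during $B_0$.

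It follows that, for $i\in I$, each early call of $g_i$ with level $j\geq1$ picks an $h$-item. That item is still available during $B_j$, so it is an $h_l$-item with $l\geq j$. Hence $I$ satisfies \eqref{eq:hall}.

The words $u$ and $v$ have polynomial length, and $T(u,v)$ guarantees stability exactly when no packing exists. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Avataneo, M. and B. Turhan (2021). Slot-specific priorities with capacity transfers. \emph{Games and Economic Behavior} 129. arXiv:2004.13265.

Ayg\"un, O. and B. Turhan (2020). Dynamic reserves in matching markets. \emph{Journal of Economic Theory} 188. arXiv:2005.01103.

Ayg\"un, O. and B. Turhan (2023a). How to de-reserve reserves: Admissions to technical colleges in India. \emph{Management Science} 69. arXiv:2103.05899.

Ayg\"un, O. and B. Turhan (2023b). Matching with generalized sequential choice rules. arXiv:2310.02660.

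Aziz, H., T. Walsh and L. Xia (2015). Possible and necessary allocations via sequential mechanisms. \emph{Proceedings of IJCAI}. arXiv:1412.2226.

Do\u{g}an, B., S. Do\u{g}an and K. Y{\i}ld{\i}z (2021). Lexicographic choice under variable capacity constraints. \emph{Journal of Public Economic Theory} 23. arXiv:1910.13237.

Do\u{g}an, B. and A. Erdil (2026). Matching with attributes. arXiv:2612.39028.

Dur, U., S. D. Kominers, P. A. Pathak and T. S\"onmez (2018). Reserve design: Unintended consequences and the demise of Boston's walk zones. \emph{Journal of Political Economy} 126.

Hatfield, J. W. and F. Kojima (2008). Matching with contracts: Comment. \emph{American Economic Review} 98.

Hatfield, J. W. and F. Kojima (2009). Group incentive compatibility for matching with contracts. \emph{Games and Economic Behavior} 67.

Hatfield, J. W. and S. D. Kominers (2019). Hidden substitutes. Working paper.

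Hatfield, J. W., S. D. Kominers and A. Westkamp (2017). Stable and strategy-proof matching with flexible allotments. \emph{American Economic Review} 107(5).

Hatfield, J. W., S. D. Kominers and A. Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. \emph{Review of Economic Studies} 88.

Hatfield, J. W. and P. R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95.

Hirata, D. and Y. Kasuya (2017). On stable and strategy-proof rules in matching markets with contracts. \emph{Journal of Economic Theory} 168.

Hirata, D., Y. Kasuya and Y. Okumura (2023). Stability, strategy-proofness, and respect for improvements. Working paper.

Horan, S. and V. Manjunath (2022). Lexicographic composition of choice functions. arXiv:2209.09293.

Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}. Plenum Press.

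Kominers, S. D. and T. S\"onmez (2016). Matching with slot-specific priorities: Theory. \emph{Theoretical Economics} 11.

Westkamp, A. (2013). An analysis of the German university admissions system. \emph{Economic Theory} 53.

\endgroup
\end{document}
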